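\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{exe}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bd}{\partial\Omega}
\newcommand{\arc}[1]{\widehat{#1}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{The planar least gradient problem: necessary and sufficient conditions on the datum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine for which boundary data the planar least gradient problem has a solution in the trace sense. For continuous data on an arbitrary bounded convex domain, the criterion consists of one condition for each local extremum of the datum inside a flat part of the boundary. The solution is then unique, and we find its optimal modulus of continuity. More generally, we characterize the solvable $L^1$ data on every bounded simply connected Lipschitz domain by inequalities between lengths of chords. As an application, on a disk all data in $W^{s,p}$ are solvable exactly when $sp\ge 2/3$.

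\bigskip\noindent\emph{2020 Mathematics Subject Classification:} Primary: 49J10, Secondary: 49Q20, 49Q22

\noindent\emph{Keywords:} least gradient, trace space, domains with flat sides, cyclical monotonicity.
\end{abstract}

\section{Introduction}
Our subject is the least gradient problem
\begin{equation}\label{lg}
\min\left\{\int_\Omega|Du|:\ u\in BV(\Omega),\ Tu=f\right\}
\end{equation}
in a bounded Lipschitz domain $\Omega\subset\bR^2$. Here $f\in L^1(\bd)$ and $T$ is the trace operator, so the boundary values have to be attained. We call $f$ \emph{solvable} if the minimum exists. Our aim is to decide which data are solvable, first of all when $f$ is continuous and $\Omega$ is convex. For the origins of the problem in optimal design and in conductivity imaging, see \cite{grs,GM}.

Sternberg, Williams and Ziemer \cite{swz} proved that on a strictly convex domain every continuous datum has a unique solution. Existence extends to $BV$ data \cite{G1} and to data continuous almost everywhere \cite{G2,kline}, but not to all of $L^1$. Spradlin and Tamasan \cite{ST} found a fat Cantor set on the circle whose characteristic function is not solvable, see also \cite{dos}. Kline \cite{kline} showed that solvability on the disk is neither a linear nor a local property. A relaxed version of \eqref{lg} always has minimizers \cite{mrs}, but they may miss the datum.

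If $\bd$ contains a segment, even continuous data may fail to be solvable. Rybka and Sabra \cite{RS1} gave sufficient conditions on convex polygons. They require an inequality, (C2), at every \emph{hump}, that is, every plateau inside a side on which $f$ has a local extremum. They add an ordering condition (OPC) and a consistency condition (DCC). Infinitely many sides or humps are allowed under further restrictions. They asked whether their conditions are necessary and what happens for discontinuous data. Sufficient conditions for $BV$ data on polygons followed in \cite{RS2}.

For $f\in BV(\bd)$ one can pass to an optimal transport problem \cite{grs,DS}. On a convex domain, solvability then means that some optimal plan moves no mass along $\bd$, see \cite{G3}. The work closest to ours is that of Dweik, Rybka and Sabra \cite{DRS}. On convex domains they found necessary and sufficient conditions for data which are continuous, of bounded variation and piecewise monotone. On some non-convex simply connected domains they obtained sufficient conditions. Their conditions describe a pairing of the arcs of monotonicity of $f$ which is cyclically monotone across all levels.

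We remove these restrictions on $f$ and $\Omega$. Our criterion rests on one notion, which does not involve $f$. A compact set $K\subset\bd$ is \emph{stable} if the segments spanning its gaps pass through $\Omega$ and no cyclic reconnection of their endpoints is shorter, see Definition \ref{d-stable}. The \emph{hump condition} (HC) says that a hump at height $e$ lies in a stable subset of $\{f\ge e\}$ if it is a maximum, and of $\{f\le e\}$ if it is a minimum. No relation between the stable sets of different humps is required.

Section \ref{s-adm} introduces these conditions and compares them with those of \cite{RS1}. Section \ref{s-con} contains the construction of solutions, and Section \ref{s-ex} contains examples. We collect the results in one statement.

\begin{theorem}\label{main}
(a) Let $\Omega\subset\bR^2$ be open, bounded and convex, and let $f\in C(\bd)$. Then $f$ is solvable if and only if it satisfies (HC). In this case the solution $u$ is unique, it belongs to $C(\overline\Omega)$, and the moduli of continuity satisfy
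\begin{equation}\label{mod}
\omega_u(r)\le\omega_f(\eta_\Omega(r)).
\end{equation}
The function $\eta_\Omega$, defined in \eqref{eta}, depends only on $\Omega$ and tends to $0$ with $r$. The estimate is sharp for every $\Omega$ and every $r>0$.

(b) Let $\Omega\subset\bR^2$ be a bounded simply connected Lipschitz domain, and let $f\in L^1(\bd)$. Then $f$ is solvable if and only if, for every $t\in\bR$, each of the sets $\{f>t\}$ and $\{f<t\}$ is, up to a null set, a countable union of stable sets.

(c) Let $\Omega\subset\bR^2$ be a bounded convex domain of class $C^2$ whose curvature is positive almost everywhere. Let $0<s<1$ and $1\le p<\infty$. Then every $f\in W^{s,p}(\bd)$ is solvable if and only if $sp\ge 2/3$.
\end{theorem}

Part (a) contains the main theorem of \cite{RS1}, see Remark \ref{r-RS}. Part (b) describes the whole trace space of least gradient functions and is, to our knowledge, new even for the disk. Part (c) covers data which are essentially unbounded on every arc.

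We prove (b) first. A stable set carries a potential which calibrates the region it spans. Conversely, each component of a superlevel set of a solution is spanned by a stable set. The main step is Theorem \ref{t-glue}, which merges countably many such regions into one solution, although they may overlap in conflicting ways. For continuous data on a convex domain, arcs which do not lie in a side take care of themselves. Only the humps remain, and this gives (a).

Several ingredients have earlier sources. The inequalities defining stability are those of cyclical monotonicity, used for \eqref{lg} in \cite{DRS}, and they resemble the polygon conditions of Jenkins and Serrin \cite{JS}. The potential is given by Rockafellar's formula \cite{rock}, and rotated gradients of such potentials serve as calibrations in \cite{G3}. Approximation from above and below by continuous data appears in \cite{kline}. The order in which we merge the regions imitates the proof of the Kat\v etov--Tong insertion theorem \cite{tong}.

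Theorem \ref{t-glue} holds on all bounded Lipschitz domains in any dimension. However, we do not obtain an explicit description of the building blocks in higher dimensions or in domains with holes. For annuli see \cite{DG}.

\section{Admissibility conditions}\label{s-adm}
Unless stated otherwise, $\Omega\subset\bR^2$ is a bounded simply connected Lipschitz domain, and the Jordan curve $\bd$ is oriented counterclockwise. We write $|A|$ for the length of $A\subset\bd$ and $\rho$ for the arclength distance on $\bd$. The open arc from $a$ to $b$ is $\arc{ab}$. For an arc $J$, the Euclidean distance between its endpoints is $\ch(J)$. A \emph{chord} is a segment $[a,b]$ with distinct endpoints on $\bd$ and with $]a,b[\,\subset\Omega$.

Let $d(x,y)$ be the infimum of the lengths of curves joining $x$ and $y$ in $\overline\Omega$. Since $\bd$ is Lipschitz, $d$ is comparable to the Euclidean distance. For $x,y\in\Omega$ it is enough to use polygonal lines in $\Omega$, as one sees by pushing a curve inwards along a smooth field transversal to $\bd$. If $\Omega$ is convex, then $d(x,y)=|x-y|$.

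\begin{defn}\label{d-stable}
The \emph{gaps} of a nonempty compact set $K\subset\bd$ are the components of $\bd\setminus K$. We call $K$ \emph{stable} if the following conditions hold.

(S1) For every gap $\arc{ab}$, the segment $[a,b]$ is a chord.

(S2) For every finite sequence of distinct gaps $\arc{a_1b_1},\dots,\arc{a_nb_n}$,
$$
\sum_{i=1}^n|a_i-b_i|\le\sum_{i=1}^n d(b_i,a_{i+1}),\qquad\text{where }a_{n+1}=a_1 .
$$
\end{defn}

Thus $\bd$ is stable, and so is every closed arc whose endpoints span a chord.

\begin{lemma}\label{l-pot}
If $K$ is stable, then there is $\phi:\overline\Omega\to\bR$ such that $|\phi(x)-\phi(y)|\le d(x,y)$ for all $x,y$, and $\phi(a)-\phi(b)\ge|a-b|$ for every gap $\arc{ab}$. Moreover, with $G$ running over the gaps and $\partial_\tau$ denoting the tangential derivative,
\begin{align}
\sum_G\ch(G)&\le\int_K\partial_\tau\phi\le|K|,\label{tot}\\
\sum_{G\subset\arc{pq}}\ch(G)&\le d(p,q)+|K\cap\arc{pq}|\qquad\text{for }p,q\in K.\label{loc}
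\end{align}
\end{lemma}
\begin{proof}
A cyclic sequence in which a gap is repeated splits into two shorter ones. Hence (S2) also holds with repetitions. Fix $o\in\Omega$ and put
$$
\phi(x)=\inf\Big\{d(o,a_1)+\sum_{i=1}^n\big(d(b_i,a_{i+1})-|a_i-b_i|\big)\Big\}.
$$
The infimum runs over all sequences of $n\ge0$ gaps, and now $a_{n+1}=x$. By (S2) and the triangle inequality, $\phi(x)\ge-d(o,x)$. So $\phi$ is finite, and it is $1$-Lipschitz for $d$ as an infimum of such functions. Appending the gap $\arc{ab}$ to a sequence shows that $\phi(b)\le\phi(a)-|a-b|$. Finally, $|\partial_\tau\phi|\le1$, and integration of $\partial_\tau\phi$ over $\bd$ and over $\arc{pq}$ gives \eqref{tot} and \eqref{loc}.
\end{proof}

In the rest of this section $\Omega$ is convex. A \emph{side} is a maximal nondegenerate segment in $\bd$, and $\ell^\circ$ is the relative interior of a side $\ell$. Two distinct boundary points span a chord exactly when they do not lie on a common side.

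\begin{lemma}\label{l-convex}
Let $\Omega$ be convex, let $K$ be stable and let $\ell$ be a side.

(a) $K$ is not contained in $\ell$.

(b) Every neighborhood of a point of $K$ meets $K$ in a set of positive length.

(c) If a closed interval $J\subset\ell^\circ$ meets $K$, then $K\cup J$ is stable.
\end{lemma}
\begin{proof}
(a) Otherwise the gap containing $\bd\setminus\ell$ violates (S1).

(b) By \eqref{tot}, $|K|>0$. Suppose that the claim fails at $x\in K$. Then there are $p,q\in K$ with $x\in\arc{pq}$ and $|K\cap\arc{pq}|=0$. Indeed, in each direction from $x$ we take a nearby point of $K$ or, if there is none, the far end of the adjacent gap. The vector $x-p$ is the sum of the vectors $b-a$ over the gaps $\arc{ab}\subset\arc{px}$, and similarly for $q-x$. Hence \eqref{loc} gives $|p-x|+|x-q|\le|p-q|$. Thus $x\in\,]p,q[$, so $\arc{pq}$ lies in a side. It contains a gap, which contradicts (S1).

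(c) By (S1), $K\cap\ell$ is an interval. So $J\setminus K$ has at most two components, and we add them one at a time. By symmetry, it is enough to replace a gap $\arc{ab}$ by $\arc{ax}$, where $x\in\arc{ab}$ and $x,b\in\ell^\circ$. As $a\notin\ell$, the segment $[a,x]$ is a chord. For $y\in K$ the points $a,x,b,y$ are in cyclic order, so $[a,b]$ and $[x,y]$ intersect. The triangle inequality gives
$$
|x-y|-|a-x|\ge|b-y|-|a-b|,
$$
and so (S2) is preserved.
\end{proof}

\begin{defn}\label{d-hump}
Let $\Omega$ be convex and $f\in C(\bd)$. An \emph{upper hump} at height $e$ is a component $I$ of $f^{-1}(e)$ which lies in the relative interior of a side and has a neighborhood where $f\le e$. It may be a single point. \emph{Lower humps} are defined with $f\ge e$ instead. We say that $f$ satisfies the \emph{hump condition} if the following holds.

(HC) Every upper hump at height $e$ is contained in a stable subset of $\{f\ge e\}$, and every lower hump at height $e$ is contained in a stable subset of $\{f\le e\}$.
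\end{defn}

A side on which $f$ is monotone contains no humps. So (HC) holds if $f$ is monotone on each side, however it oscillates elsewhere.

\begin{remark}\label{r-RS}
Let $[a,b]\subset\ell$ be an upper hump at height $e$. Suppose that $z,y\in\bd\setminus\ell$, that $a,b,z,y$ are in counterclockwise order, and that $f\ge e$ on the closed arc from $z$ to $y$. The union of this arc and $[a,b]$ is stable exactly when
\begin{equation}\label{two}
|a-y|+|b-z|\le|a-b|+|y-z|.
\end{equation}
Condition (C2) of \cite{RS1} excludes one-point humps and provides $y,z\notin\ell$ with $|a-y|+|b-z|<|a-b|$. This implies \eqref{two}. It also makes $[a,y]$ and $[b,z]$ disjoint, which gives the required order. The first inequality in (DCC) says that $f\ge e$ on the arc from $z$ to $y$. Lower humps are analogous.

Hence the hypotheses of \cite[Theorem 1.1]{RS1} imply (HC). The condition (OPC), the rest of (DCC), the bounded variation of $f$ and all restrictions on the number of sides and humps can be dropped.
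\end{remark}

\section{Construction of solutions}\label{s-con}

\subsection{Reduction to characteristic functions}
In this subsection $\Omega$ is any bounded Lipschitz domain in $\bR^N$, and $|A|=\mathcal H^{N-1}(A)$ for $A\subset\bd$. We identify sets with their characteristic functions and disregard null sets. Thus the trace $TE$ of a set of finite perimeter is a subset of $\bd$, and we may speak of solvable subsets of $\bd$. We write $P(E)$ for the perimeter in $\Omega$. The relaxed functional is
$$
F_f(v)=\int_\Omega|Dv|+\int_{\bd}|Tv-f|,\qquad v\in BV(\Omega).
$$
We use the following standard facts.

(F1) $F_f$ is lower semicontinuous in $L^1(\Omega)$ and its sublevel sets are bounded in $BV(\Omega)$. Its minimum equals the infimum in \eqref{lg}, see \cite{mrs} and \cite[Lemma 5.5]{anz}. So the solutions of \eqref{lg} are the minimizers of $F_f$ with trace $f$. Every minimizer of $F_f$ solves \eqref{lg} for its own trace.

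(F2) For $v\in BV(\Omega)$ and a.e.\ $x\in\bd$ we have $r^{-N}\int_{\Omega\cap B(x,r)}|v-Tv(x)|\to0$ as $r\to0$. The operator $T$ is continuous under strict convergence, see \cite[Theorems 3.87, 3.88]{AFP}. In particular, $T$ commutes with maxima and minima. Also $T\{v>t\}=\{Tv>t\}$ whenever $P(\{v>t\})<\infty$ and $|\{Tv=t\}|=0$. Together with the coarea formula this gives
\begin{equation}\label{coarea}
F_f(v)=\int_\bR F_{\{f>t\}}(\{v>t\})\,dt .
\end{equation}

The next lemma is a version of a result of Bombieri, De Giorgi and Giusti \cite{BGG}.

\begin{lemma}\label{l-level}
If $u$ minimizes $F_f$, then $\{u>t\}$ minimizes $F_{\{f>t\}}$ for every $t$.
\end{lemma}
\begin{proof}
By \eqref{coarea}, $F_f(u)=F_{\min(f,t)}(\min(u,t))+F_{(f-t)^+}((u-t)^+)$. On the other hand, $F_{g+h}(v+w)\le F_g(v)+F_h(w)$ for all arguments. So both truncations of $u$ are minimizers for the truncated data. Using this twice, we see that $\min\{(u-t)^+/\epsilon,1\}$ is a minimizer for the datum $\min\{(f-t)^+/\epsilon,1\}$. We let $\epsilon\to0$ and use lower semicontinuity and the bound $|F_g-F_h|\le\|g-h\|_{L^1}$.
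\end{proof}

We call $t$ \emph{regular} if $|\{f=t\}|=0$. All but countably many $t$ are regular. If $u$ solves \eqref{lg} and $t$ is regular, then $\{u>t\}$ is a solution for the datum $\{f>t\}$, and its complement is a solution for $\{f<t\}$. In particular, a solvable set has a solution which is a set.

\begin{lemma}\label{l-union}
Let the set $Q$ be a solution for the datum $K$, and let $K\subset A\subset\bd$. Then $F_A(E\cup Q)\le F_A(E)$ for every set $E$ of finite perimeter.
\end{lemma}
\begin{proof}
We have $P(Q)=F_K(Q)\le F_K(E\cap Q)=P(E\cap Q)+|K\setminus TE|$. Since $P(E\cup Q)+P(E\cap Q)\le P(E)+P(Q)$, it follows that
$$
P(E\cup Q)\le P(E)+|K\setminus TE|.
$$
As $T(E\cup Q)=TE\cup K$ and $K\subset A$, the boundary term of $F_A$ drops by exactly $|K\setminus TE|$.
\end{proof}

\begin{theorem}\label{t-glue}
A function $f\in L^1(\bd)$ is solvable if and only if, for every $t$, both $\{f>t\}$ and $\{f<t\}$ are countable unions of solvable sets.
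\end{theorem}
\begin{proof}
If $f$ is solvable, then $\{f>t\}$ is the union of the solvable sets $\{f>t_n\}$ for regular $t_n\downarrow t$. The sets $\{f<t\}$ are treated in the same way.

Conversely, we apply the hypothesis to all rational $t$ and list the resulting solvable sets in one sequence. This gives triples $(K_j,t_j,\sigma_j)$ with $\sigma_j=\pm1$ and $\sigma_j(f-t_j)>0$ on $K_j$. Let the set $Q_j$ be a solution for $K_j$. Define
$$
S_jv=\begin{cases}
\max(v,t_j)&\text{in }Q_j,\text{ if }\sigma_j=1,\\
\min(v,t_j)&\text{in }Q_j,\text{ if }\sigma_j=-1,\\
v&\text{in }\Omega\setminus Q_j.
\end{cases}
$$
Let $\sigma_j=1$. For $t\ge t_j$ we have $\{S_jv>t\}=\{v>t\}$. For $t<t_j$ we have $\{S_jv>t\}=\{v>t\}\cup Q_j$ and $K_j\subset\{f>t\}$. By Lemma \ref{l-union} and \eqref{coarea}, $S_jv\in BV(\Omega)$ and $F_f(S_jv)\le F_f(v)$. Changing signs gives the same for $\sigma_j=-1$.

Take a minimizer $v_0$ of $F_f$ and put
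$$
v_n=S_1S_2\cdots S_nv_0 ,
$$
so that the operators with small indices act last. Every $v_n$ minimizes $F_f$. By (F1), a subsequence converges in $L^1(\Omega)$ to a minimizer $u$. It remains to show that $Tu=f$.

Fix $j$ with $\sigma_j=1$, and let
$$
\mathcal N=\{i<j:\ \sigma_i=-1,\ t_i<t_j\},\qquad W=Q_j\setminus\bigcup_{i\in\mathcal N}Q_i .
$$
Let $n\ge j$. After $S_j$ has acted, the function is at least $t_j$ in $Q_j$. A later step $S_i$ can push a value below $t_j$ only if $i\in\mathcal N$, and only in $Q_i$. Hence $v_n\ge t_j$ in $W$, and so $u\ge t_j$ in $W$.

For $i\in\mathcal N$ the sets $K_i$ and $K_j$ are disjoint, because $f<t_i<t_j$ on the first and $f>t_j$ on the second. Since $\mathcal N$ is finite, $TW=K_j$. By (F2), $Tu\ge t_j$ a.e.\ on $K_j$.

Thus $Tu\ge t$ a.e.\ on $\{f>t\}$ for every rational $t$, which means that $Tu\ge f$. The indices with $\sigma_j=-1$ give $Tu\le f$ in the same way.
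\end{proof}

\subsection{The case of integrable data in the plane}
We return to a simply connected $\Omega\subset\bR^2$. A chord $[a,b]$ divides $\Omega$ into two Jordan domains. For $G=\arc{ab}$ we denote by $D(G)$ the one bounded by $G$ and $[a,b]$. It lies to the right of the chord directed from $a$ to $b$. Its trace is $G$, its perimeter is $\ch(G)\le|G|$, and its diameter is at most $|G|$.

\begin{lemma}\label{l-suff}
If $K$ is stable, then $w_K=1-\sum_G\chi_{D(G)}$, where $G$ runs over the gaps, solves \eqref{lg} for the datum $K$.
\end{lemma}
\begin{proof}
The series converges in the norm of $BV(\Omega)$. Hence $Tw_K=\chi_K$ and $F_K(w_K)\le\sum_G\ch(G)$.

Let $\phi$ be given by Lemma \ref{l-pot}. It is Lipschitz on $\overline\Omega$, and $|\nabla\phi|\le1$ a.e.\ in $\Omega$. For $v\in C^\infty(\bR^2)$, Green's formula gives
$$
\int_{\bd}v\,\partial_\tau\phi=\int_\Omega\det(\nabla v,\nabla\phi)\le\int_\Omega|\nabla v|.
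$$
By strict approximation, $\int_{\bd}Tv\,\partial_\tau\phi\le\int_\Omega|Dv|$ for all $v\in BV(\Omega)$. Using $|\partial_\tau\phi|\le1$ and \eqref{tot}, we obtain
$$
F_K(v)\ge\int_{\bd}Tv\,\partial_\tau\phi+\int_{\bd}(\chi_K-Tv)\,\partial_\tau\phi=\int_K\partial_\tau\phi\ge\sum_G\ch(G).\qedhere
$$
\end{proof}

A set $E\subset\Omega$ is \emph{minimal} if it solves \eqref{lg} for its own trace. We always represent a minimal set by its points of density one in $\Omega$. The regularity theory of minimal boundaries \cite{giusti} says the following in the plane.

(F3) A minimal set $E$ is open, and near each point of $\partial E\cap\Omega$ it coincides with an open half-plane.

Hence $\partial E\cap\Omega$ is a disjoint union of open chords of total length $P(E)$. We call them the \emph{edges} of $E$. Each edge borders exactly one component of $E$. The complement of $E$ is minimal and has the same edges.

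\begin{lemma}\label{l-nec}
Let $E$ be minimal. For each component $Q$ of $E$ there is a stable set $K$, called the \emph{base} of $Q$, such that $\chi_Q=w_K$ a.e.\ and the edges bordering $Q$ are the chords spanning the gaps of $K$. Up to a null set, $TE$ is the union of the bases. If $\Omega$ is convex, then $Q$ is convex and $\overline Q\cap\bd=K$.
\end{lemma}
\begin{proof}
Let $c_i=\,]a_i,b_i[$ be the edges bordering $Q$. Since $Q$ is connected, we can name the endpoints so that $D_i=D(\arc{a_ib_i})$ is disjoint from $Q$.

For $i\ne j$ the edge $c_j$ lies in $\overline Q\setminus c_i$, so it misses $\overline{D_i}$. Hence $D_i$ lies in one of the two parts of $\Omega\setminus c_j$. This part is not $D_j$, because $c_i$ misses $\overline{D_j}$. So the sets $D_i$ are pairwise disjoint, and so are the arcs $\arc{a_ib_i}$.

Join a point of $\Omega\setminus\overline Q$ to $Q$ by a path in $\Omega$. The path first meets $\overline Q$ on some $c_i$, and by (F3) it arrives from $D_i$. Thus the point lies in $D_i$, and
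\begin{equation}\label{shape}
Q=\Omega\setminus\bigcup_i\overline{D_i}.
\end{equation}
The set $K=\bd\setminus\bigcup_i\arc{a_ib_i}$ is compact and nonempty, and its gaps are the arcs $\arc{a_ib_i}$. So (S1) holds and $\chi_Q=w_K$ a.e.

To prove (S2), take distinct edges, say $c_1,\dots,c_n$. Choose segments $[a_i',b_i']\subset c_i$ with $a_i'$ close to $a_i$ and $b_i'$ close to $b_i$. Join $b_i'$ to $a_{i+1}'$ by a polygonal line $\gamma_i\subset\Omega$, with indices taken cyclically. Together these pieces form a closed polygonal line in $\Omega$. Let $w$ be its winding number. As $\bR^2\setminus\Omega$ is connected and unbounded, $w$ has compact support in $\Omega$.

The measure $Dw$ is the left normal times length along the closed line, counted with multiplicity. The set $E$ lies to the left of each $[a_i',b_i']$, so these segments cancel in $D(\chi_E-w)$. By minimality,
$$
P(E)\le\int_\Omega|D(\chi_E-w)|\le P(E)-\sum_i|a_i'-b_i'|+\sum_i\operatorname{length}(\gamma_i).
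$$
We take the infimum over the $\gamma_i$ and let $a_i'\to a_i$, $b_i'\to b_i$. This gives (S2).

The perimeters of the components add up to $P(E)$. So $\chi_E=\sum_Q\chi_Q$ in the norm of $BV(\Omega)$, and $TE$ is the union of the sets $TQ=K$.

If $\Omega$ is convex, then \eqref{shape} presents $Q$ as an intersection of $\Omega$ with half-planes. The gaps miss $\overline Q$. Finally, $K\subset\overline Q$ by Lemma \ref{l-convex}(b), because $TQ=K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Stable sets are solvable by Lemma \ref{l-suff}. Solvable sets are countable unions of stable sets by Lemma \ref{l-nec}. Now apply Theorem \ref{t-glue}.
\end{proof}

\subsection{The case of continuous data in a convex domain}
Here $\Omega$ is convex and $f\in C(\bd)$. We set
$$
\omega_f(\delta)=\sup_{\rho(x,y)\le\delta}|f(x)-f(y)|,\qquad
\omega_u(r)=\sup_{|x-y|\le r}|u(x)-u(y)|,
$$
and
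\begin{equation}\label{eta}
\eta_\Omega(r)=\sup\{\rho(c\cap\bd,\,c'\cap\bd):\ c,c'\text{ disjoint chords},\ \dist(c,c')\le r\}.
\end{equation}
In words, $\eta_\Omega(r)$ measures how far apart the nearest endpoints of two disjoint chords can be when the chords come within $r$ of each other.

\begin{lemma}\label{l-eta}
$\eta_\Omega(r)\to0$ as $r\to0$.
\end{lemma}
\begin{proof}
Otherwise there are disjoint chords $[a_n,b_n]$ and $[a_n',b_n']$ whose distance tends to zero and whose endpoints converge to $a,b,a',b'$ with $\{a,b\}\cap\{a',b'\}=\emptyset$. The distance between disjoint segments in the plane is attained at an endpoint of one of them. So we may assume that $a'\in\,]a,b[$, and then $]a,b[$ is an open arc of $\bd$.

One of the two arcs between $a_n$ and $b_n$ converges to $[a,b]$. For large $n$ it contains $a_n'$. It then contains $b_n'$ too, because the chords are disjoint. Hence $b'\in\,]a,b[$. So $a_n'$ and $b_n'$ lie on one side for large $n$, and they do not span a chord.
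\end{proof}

\begin{proposition}\label{p-reg}
Problem \eqref{lg} has at most one solution. A solution belongs to $C(\overline\Omega)$ and satisfies \eqref{mod}.
\end{proposition}
\begin{proof}
Let $u$ be a solution. For regular $t$ let $E_t$ be the minimal set $\{u>t\}$. These sets decrease in $t$. They are empty for $t>\max f$ and equal to $\Omega$ for $t<\min f$. We use the representative $u(x)=\sup\{t:\ x\in E_t\}$.

By Lemma \ref{l-convex}(b), $f\ge t$ everywhere on the base of any component of $E_t$. Likewise $f\le t$ on the bases for the complement. Hence $f=t$ at the endpoints of every edge of $E_t$. For $s<t$, an edge of $E_s$ and an edge of $E_t$ therefore have no common endpoint. They cannot cross either, by (F3) and the inclusion $E_t\subset E_s$. So their closures are disjoint chords.

Let $x,y\in\Omega$, and let $s,t$ be regular with $u(x)<s<t<u(y)$. The segment $[x,y]$ meets an edge of $E_s$ and an edge of $E_t$. Hence $t-s\le\omega_f(\eta_\Omega(|x-y|))$. By Lemma \ref{l-eta}, $u$ extends continuously to $\overline\Omega$, and \eqref{mod} follows.

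Suppose that $v$ is another solution and that $u(x)<s<t<v(x)$ for some $x\in\Omega$ and regular $s,t$. Let $Q$ and $Q'$ be the components containing $x$ of the minimal sets $\{v>t\}$ and $\{u\le s\}$. Their bases $K\subset\{f\ge t\}$ and $K'\subset\{f\le s\}$ are disjoint. In particular $Q\not\subset Q'$, so the connected set $Q$ meets an edge $c'$ of $Q'$. The endpoints of $c'$ lie in $K'$, hence outside $\overline Q$. Thus $c'$ crosses an edge of $Q$ at a point $m\in\Omega$.

By Lemmas \ref{l-suff} and \ref{l-nec}, $Q$ is a solution for the datum $K$. By Lemma \ref{l-union}, $E_s\cup Q$ minimizes $F_{\{f>s\}}$, so it is minimal. Near $m$ it is a union of two half-planes with non-parallel boundaries. This contradicts (F3).
\end{proof}

\begin{lemma}\label{l-comp}
Let $u$ be a solution, $x_0\in\bd$ and $e=f(x_0)$. Let $C$ be the component of $\{x\in\overline\Omega:\ u(x)\ge e\}$ containing $x_0$. Then $C$ is convex, and $C\cap\bd$ is the intersection of a decreasing sequence of stable sets.
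\end{lemma}
\begin{proof}
Take regular $t_n\uparrow e$. If $u(y)\ge e$, then for small $\epsilon$ the convex set $B(y,\epsilon)\cap\Omega$ lies in one component of $E_{t_n}$. Let $Q_n$ be this component for $y=x_0$. Then $Q_{n+1}\subset Q_n$. Moreover, $\overline{Q_n}\cap\{u\ge e\}$ is open and closed in $\{u\ge e\}$, so it contains $C$. On the other hand, $\bigcap_n\overline{Q_n}$ is convex and $u\ge e$ on it. Hence $C=\bigcap_n\overline{Q_n}$. The sets $\overline{Q_n}\cap\bd$ are stable by Lemma \ref{l-nec}.
\end{proof}

We can now prove the criterion in Theorem \ref{main}(a).

\begin{theorem}\label{t-hump}
The datum $f$ is solvable if and only if it satisfies (HC). In that case, the stable sets in (HC) can be chosen to be unions of components of $\{f\ge e\}$ and of $\{f\le e\}$, respectively.
\end{theorem}
\begin{proof}
\emph{Sufficiency.} By Theorem \ref{main}(b) and symmetry, it is enough to write each component $J$ of $\{f>t\}$ as a subset of a countable union of stable sets lying in $\{f>t\}$. This is clear if $J=\bd$. Otherwise $J$ is an open arc, and we exhaust it by closed arcs $J_n$.

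Suppose first that $J$ is not contained in a side. We may assume the same of each $J_n$. If the endpoints of $J_n$ lay on a side $\ell$, then the complementary arc would lie in $\ell$, and so $\{f\le t\}\subset\ell^\circ$. A component of $\{f=\min f\}$ would then be a lower hump, and by Lemma \ref{l-convex}(a) it would violate (HC). So the endpoints of $J_n$ span a chord, and $J_n$ is stable.

Suppose now that $J$ lies in a side. Since $f=t$ at the endpoints of $J$, the maximum $e>t$ of $f$ over $J$ is attained on an upper hump $I\subset J$. By (HC) there is a stable set $K$ with $I\subset K\subset\{f\ge e\}$. For large $n$, the sets $K\cup J_n$ are stable by Lemma \ref{l-convex}(c). They lie in $\{f>t\}$ and cover $J$.

\emph{Necessity.} Let $I\subset\ell^\circ$ be an upper hump at height $e$; lower humps are symmetric. Apply Lemma \ref{l-comp} with $x_0\in I$ and write $K=C\cap\bd=\bigcap_nK_n$. The set $K$ contains $I$ and is a union of components of $\{f\ge e\}$. We show that it is stable.

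If $K\subset\ell$, then $K=C\cap\ell$ is an interval containing $I$ on which $f\ge e$. By the definition of a hump, $K=I$. Then $K_n\subset\ell$ for large $n$, contrary to Lemma \ref{l-convex}(a). So $K\not\subset\ell$. As $I\subset K\cap\ell^\circ$, the set $K$ lies in no side and has more than one point.

Let $\arc{ab}$ be a gap of $K$. If $a$ and $b$ lay on a common side, then $[a,b]\subset K$ by convexity of $C$. The gap would be the other arc between $a$ and $b$, giving $K=[a,b]$. This was just excluded, so (S1) holds.

Finally, each gap of $K$ is an increasing union of gaps of the sets $K_n$, and distinct gaps of $K$ arise from distinct gaps of $K_n$. So (S2) passes to the limit.
\end{proof}

In particular, if $f$ has finitely many arcs of monotonicity, then solvability is decided by finitely many inequalities between distances of boundary points. The next statement completes the proof of Theorem \ref{main}(a).

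\begin{proposition}\label{p-sharp}
Let $\omega$ be continuous, nondecreasing and subadditive, with $\omega(0)=0$. For each $r>0$, the supremum of $\omega_u(r)$ over all solvable $f$ with $\omega_f\le\omega$ equals $\omega(\eta_\Omega(r))$.
\end{proposition}
\begin{proof}
The upper bound is \eqref{mod}. For the lower bound, take disjoint chords $c,c'$ with $\dist(c,c')\le r$. Let $\Gamma,\Gamma'$ be the disjoint closed arcs which they cut off, and put $\delta=\rho(\Gamma,\Gamma')=\rho(c\cap\bd,c'\cap\bd)$. Define
$$
f(x)=\omega\big(\min\{\delta,\rho(x,\Gamma)\}\big).
$$
Then $\omega_f\le\omega$. Also $f=0$ on $\Gamma$, $f=\omega(\delta)$ on $\Gamma'$, and $f$ is monotone on the two remaining arcs. Neither $\Gamma$ nor $\Gamma'$ lies in a side, so $f$ has no humps and is solvable. Lemma \ref{l-comp}, applied to $u$ and to $-u$, gives $u\ge\omega(\delta)$ on $c'$ and $u\le0$ on $c$. Thus $\omega_u(r)\ge\omega(\delta)$, and we take the supremum over $c,c'$.
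\end{proof}

\subsection{The case of Sobolev data on a curved boundary}
Let $\Omega$ be as in Theorem \ref{main}(c), with curvature $\kappa$. It is strictly convex. By Taylor's formula there is $M$ such that
\begin{equation}\label{cubic}
|J|-\ch(J)\le M|J|^3\quad\text{for all arcs }J,\qquad
\frac{|J|-\ch(J)}{|J|^3}\to\frac{\kappa(x)^2}{24}
\end{equation}
as $J$ shrinks to a point $x\in J$. Let $J_r(x)$ be the arc of length $2r$ centered at $x$.

\begin{proposition}\label{p-dens}
Let $f\in L^1(\bd)$. Suppose that for a.e.\ $x\in\bd$ and every $\epsilon>0$,
\begin{equation}\label{dens}
|\{y\in J_r(x):\ |f(y)-f(x)|>\epsilon\}|=o(r^3)\qquad\text{as }r\to0.
\end{equation}
Then $f$ is solvable.
\end{proposition}
\begin{proof}
Let $u$ minimize $F_f$. Take $t$ with $|\{Tu=t\}|=0$, and put $E=\{u>t\}$ and $A=\{f>t\}$. By Lemma \ref{l-level}, $E$ minimizes $F_A$. We claim that $|A\setminus TE|=0$. As $t$ ranges over a dense set, this gives $Tu\ge f$, and the opposite inequality follows by changing signs.

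Suppose that the claim is false. By Lemma \ref{l-nec}, some component of the complement of $E$ has a base $K$ with $|K\cap A|>0$, while $|K\cap TE|=0$. Choose a density point $x\in K\cap A$ of $K$ at which $\kappa(x)>0$ and \eqref{dens} holds. For small $r$ there is an arc $J$ with endpoints in $K$ and $J_{r/2}(x)\subset J\subset J_r(x)$. We have $|J\setminus K|=o(r)$ and $|J\setminus A|=o(r^3)$. Consider
$$
v=\chi_E+\chi_{D(J)}-\sum_{G\subset J}\chi_{D(G)},
$$
where $G$ runs over the gaps of $K$ in $J$.

Along the chord of such a gap, $E$ lies on the same side as $D(G)$. So these chords cancel in $Dv$. Also $Tv=\chi_{TE}+\chi_{K\cap J}$. Therefore
\begin{align*}
F_A(v)-F_A(E)&\le\ch(J)-\sum_{G\subset J}\ch(G)-|K\cap J|+2|J\setminus A|\\
&=-\big(|J|-\ch(J)\big)+\sum_{G\subset J}\big(|G|-\ch(G)\big)+2|J\setminus A|.
\end{align*}
By \eqref{cubic}, the last sum is at most $M|J\setminus K|^3=o(r^3)$. The right-hand side is thus at most $-\kappa(x)^2|J|^3/24+o(r^3)$. This is negative for small $r$, a contradiction.
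\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{main}(c)]
By decreasing $s$ we may assume that $sp=2/3$. For a short arc $J$, let $f_J$ be the mean of $f$ over $J$ and
$$
[f]_J^p=\int_J\int_J\frac{|f(y)-f(z)|^p}{\rho(y,z)^{1+sp}}\,dy\,dz .
$$
The Sobolev exponent is $p/(1-sp)=3p$. The scale-invariant Sobolev--Poincar\'e inequality on an interval reads $\|f-f_J\|_{L^{3p}(J)}\le C[f]_J$, see \cite[Theorem 6.7]{DPV}. At a Lebesgue point $x$ of $f$, Chebyshev's inequality therefore bounds the left-hand side of \eqref{dens}, for small $r$, by a constant times $\epsilon^{-3p}\big([f]^p_{J_r(x)}\big)^3$.

It remains to see that $[f]^p_{J_r(x)}=o(r)$ for a.e.\ $x$. Put
$$
h_k(y)=\int_{\rho(y,z)<1/k}\frac{|f(y)-f(z)|^p}{\rho(y,z)^{1+sp}}\,dz .
$$
These functions are integrable and decrease to $0$ a.e. At a common Lebesgue point $x$ of all of them, $\limsup_{r\to0}[f]^p_{J_r(x)}/(2r)\le h_k(x)$ for every $k$. So Proposition \ref{p-dens} applies.
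\end{proof}

The necessity of $sp\ge2/3$ is shown in Example \ref{e-cantor}.

\section{Examples}\label{s-ex}

\begin{exe}
The following data are studied in \cite[Section 4]{RS1}. Let $\Omega=(-L,L)\times(-1,1)$, $0<\lambda<L$, and
$$
f(x_1,x_2)=\min\{L^2-x_1^2,\ L^2-(L-\lambda)^2\}.
$$
There are two humps. They are upper humps of length $2(L-\lambda)$, facing each other at distance $2$, and they form the set where $f$ is maximal. By Theorem \ref{t-hump}, $f$ is solvable exactly when their union is stable. Inequality \eqref{two} reads $\lambda\le L-1$. This is the threshold found in \cite{RS1} by a separate argument, whereas (C2) covers only $\lambda<L-2$.
\end{exe}

\begin{exe}
The stable sets in (HC) cannot be limited to a fixed number of arcs. Let $\Omega$ be a regular $n$-gon with inradius $1$, where $n\ge3$. Let $I_1,\dots,I_n$ be closed intervals of length $\lambda$, centered at the midpoints of the sides and shorter than the sides. Put $H=\bigcup_kI_k$ and $f=-\rho(\cdot,H)$. The humps of $f$ are the intervals $I_k$. We claim that $f$ is solvable if and only if
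$$
\lambda\ge\sigma:=2\tan\frac{\pi}{2n}.
$$

For $\lambda=\sigma$, the $I_k$ are alternate sides of a regular $2n$-gon. Each term on the left of (S2) equals $\sigma$, and each term on the right is at least $\sigma$. So $H$ is stable. By Lemma \ref{l-convex}(c), it is also stable for $\lambda>\sigma$.

Now let $\lambda\le\sigma$, and let a stable set $K\subset H$ meet $m$ of the humps. By (S1) it has $m$ gaps, each joining two different humps. So \eqref{tot} gives
$$
m\sigma\le\sum_G\ch(G)\le|K|\le m\lambda .
$$
This forces $\lambda=\sigma$, which proves the claim. In this case $K$ consists of whole humps and every gap has $\ch(G)=\sigma$. Hence $K=H$, a set with $n$ components.
\end{exe}

\begin{exe}\label{e-cantor}
Let $\Omega$ be as in Theorem \ref{main}(c), and let $sp<2/3$. Following the idea of \cite{ST,dos}, we use a fat Cantor set, with gaps adjusted to the exponent. Fix $\gamma$ with $1/(1-sp)<\gamma<3$ and a large integer $m$. Identify an arc of $\bd$ with $[0,2^{-m}]$ by arclength. For $k\ge m$ and $0\le j\le2^{k-m}$, let $U_{jk}$ be the open arc of length $2^{-\gamma k}$ centered at $j2^{-k}$. Put
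$$
Z=[0,2^{-m}]\setminus\bigcup_{j,k}U_{jk}.
$$
The removed length is $O(2^{-\gamma m})$, so $|Z|>0$.

For any arc $U$, the integral of $\rho^{-1-sp}$ over $U\times(\bd\setminus U)$ is at most a constant times $|U|^{1-sp}$. The complement of $Z$ is the union of the $U_{jk}$ and one more arc. Since $\sum_k2^k2^{-\gamma k(1-sp)}<\infty$, we get $\chi_Z\in W^{s,p}(\bd)$.

Given a nondegenerate interval $J\subset[0,2^{-m}]$, choose $k$ with $2^{-k}\le|J|/2<2^{1-k}$. Then $J$ contains half of some $U_{jk}$. If $m$ is large enough, it follows that
\begin{equation}\label{thin}
|J\setminus Z|\ge\tfrac12\big(|J|/4\big)^\gamma>M|J|^3 .
\end{equation}
Suppose that $\chi_Z$ is solvable. By Theorem \ref{main}(b) and Lemma \ref{l-convex}(b), the closed set $Z$ contains a stable set $K$. Let $J\subset[0,2^{-m}]$ be the smallest interval containing $K$. Its complement in $\bd$ is a gap of $K$, so \eqref{cubic} and \eqref{tot} give
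$$
|J|-M|J|^3\le\ch(J)\le|K|\le|J|-|J\setminus Z|.
$$
This contradicts \eqref{thin}. Hence $\chi_Z$ is not solvable, and the proof of Theorem \ref{main} is complete.
\end{exe}

\end{document}
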